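# A short proof of ergodicity for hypoelliptic SDEs driven by fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer and Pillai proved that an SDE driven by fractional Brownian motion with Hurst parameter $H>1/2$ is strong Feller under Hörmander's condition. They deduced that it has a unique adapted stationary solution if it is also controllable and dissipative. We give a short proof of this theorem that uses no Malliavin calculus, no Norris lemma and no moment bounds on the derivatives of the flow.

The main step is a change of variables in $\mathbb R^n$, along $n$ perturbations of the noise that leave its later increments unchanged. A separate section gives an elementary proof of their gradient estimate.

## 1 Introduction

This article concerns the long-time behaviour of the equation
$$dX_t=V_0(X_t)\,dt+\sum_{i=1}^d V_i(X_t)\,dB^i_t,\qquad X_0\in\mathbb R^n, \tag{1.1}$$
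where the $B^i$ are independent fractional Brownian motions (fBm) with Hurst parameter $H\in(1/2,1)$. Throughout, $V_0,\dots,V_d$ have bounded derivatives of all orders, and $V_1,\dots,V_d$ are themselves bounded.

Because the noise has memory, $X$ is not a Markov process. Hairer [Hai05] introduced a suitable notion of invariant measure and treated non-degenerate additive noise. Hairer and Ohashi [HO07] defined a strong Feller property conditional on the past of the noise and verified it for elliptic equations. Both notions are recalled in Section 2.1. The hypoelliptic case was settled by Hairer and Pillai [HP11].

To state their theorem, set
$$\mathcal V_1=\{V_1,\dots,V_d\},\qquad \mathcal V_{j+1}=\{[V_i,U]:0\le i\le d,\ U\in\mathcal V_j\}.$$
*Hörmander's condition* holds at $x$ if the vectors $U(x)$, $U\in\bigcup_j\mathcal V_j$, span $\mathbb R^n$. Let $A_{t,x}$ be the closure of the set of points reached at time $t$ from $x$ when $B$ is replaced by a smooth control.

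**Theorem 1.1.** *Suppose that Hörmander's condition holds at every point.*

1. *Equation (1.1) is strong Feller at every time $t>0$.*
2. *If $\bigcap_x A_{t,x}\ne\emptyset$ for some $t>0$, then (1.1) has at most one invariant measure.*
3. *If moreover there are $M_1,M_2>0$ such that*
$$\langle x,V_0(x)\rangle\le M_1-M_2|x|^2\qquad\text{for all }x, \tag{1.2}$$
*then it has exactly one.*

The proof in [HP11] passes through a gradient estimate. It needs moments of two derivatives of the flow, a Norris lemma, inverse moments of a conditional Malliavin matrix, and a bound on the Skorokhod integral of the fractional derivative of an anticipating control. The later paper [HP13], on $H\in(1/3,1/2]$, introduces a deterministic Norris lemma and avoids moments of the Jacobian by a cutoff. It still rests on quantitative bounds for Malliavin derivatives and for the Malliavin matrix.

Our proof of the strong Feller property is qualitative and has two steps.

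- Almost surely, no projection of the noise is Lipschitz at any rational time. This forces $X_t$ to be a submersion with respect to smooth shifts of the noise whose derivative is supported in $(0,t)$.
- Such shifts do not change the increments of the noise after time $t$. The inverse function theorem then shows that the *joint* law of $X_t$ and these increments is continuous in total variation. That law determines the law of the whole solution after time $t$.

The same shifts give uniqueness directly.

**Remark 1.2.** The ingredients have a history. The first step is the Young version of the Doob–Meyer argument of Friz and Shekhar [FS13], which builds on [BH07, CF10, HP13]. Our roughness estimate imitates the proof of nowhere differentiability of Brownian motion in [DEK61]. The principle that non-degeneracy alone gives continuity in total variation goes back to Davydov [Dav95] and to Aleksandrova, Bogachev and Pilipenko [ABP99]. It was applied to randomly forced PDEs in [AKSS07] and to degenerate Markovian SDEs in [DPSZ16]. See [HM18] for another route to the strong Feller property without moment bounds. Our uniqueness argument is a condensed form of [HO07, Theorems 3.2 and 3.10]. The contribution here is to apply this principle to the joint law above, which handles the memory of the noise and the infinite time horizon at once.

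Section 2 fixes the setting. Section 3 contains the first step, and Section 4 contains the second step and the proof of Theorem 1.1. Section 5, which is not needed for that theorem, proves the gradient estimate [HP11, Theorem 5.1]. The appendix contains two pathwise bounds, used only for existence and in Section 5. No result of [HP11] or [HP13] is assumed.

## 2 Preliminaries

### 2.1 General framework

Fix $\gamma\in(1/2,H)$ and $\delta$ with $\gamma+\delta\in(H,1)$. Let $\mathcal W$ and $\widetilde{\mathcal W}$ be the completions of the smooth, compactly supported $\mathbb R^d$-valued paths vanishing at $0$, on $\mathbb R_-$ and $\mathbb R_+$ respectively, under the norm
$$\sup_{s\neq t}\frac{|w_t-w_s|}{|t-s|^\gamma(1+|s|+|t|)^\delta}.$$
These separable Banach spaces carry the past $\omega$ and the future $w$ of a two-sided fBm. Let $\mathbb P_H$ be the law of the past.

Write $\sigma_tw=w_{t+\cdot}-w_t$. Let $\theta_t(\omega,w)\in\mathcal W$ be the past seen from time $t$, that is, the concatenation of $\omega$ and $w|_{[0,t]}$, recentred at time $t$. It is continuous in $(\omega,w)$. Let $\phi(x,w)$ be the solution of (1.1) started at $x$ and driven by $w$. It satisfies $\phi_{t+s}(x,w)=\phi_s(\phi_t(x,w),\sigma_tw)$.

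We use the following parts of the construction in [HO07, Sections 2 and 4]. None involves a non-degeneracy assumption.

**(F1)** The conditional law $\mathcal P(\omega,\cdot)$ of the future given the past is the law of $\mathcal G\omega+\tilde B$. Here $\mathcal G:\mathcal W\to\widetilde{\mathcal W}$ is a bounded linear map and
$$\tilde B_t=\alpha_H\int_0^t(t-s)^{H-1/2}\,dW_s,$$
with $W$ a standard Brownian motion and $\alpha_H>0$.

**(F2)** For each $t$ and $\mathbb P_H$-almost every $\omega$, the law of $\sigma_tw$ given $w|_{[0,t]}$ under $\mathcal P(\omega,\cdot)$ is $\mathcal P(\theta_t(\omega,w),\cdot)$.

**(F3)** The laws of $(\phi_t(x,w),\theta_t(\omega,w))$ under $\mathcal P(\omega,\cdot)$ form a Feller semigroup $\mathcal Q_t$ on $\mathbb R^n\times\mathcal W$. The second component is a Markov process whose only invariant law is $\mathbb P_H$.

Let $\bar{\mathcal Q}(x,\omega;\cdot)$ be the law of $\phi(x,w)$ under $\mathcal P(\omega,\cdot)$, and let $\bar{\mathcal Q}^t(x,\omega;\cdot)$ be the law of its restriction to $[t,\infty)$. An *invariant measure* of (1.1) is an invariant probability measure $\mu$ of $\mathcal Q_t$. Two of them are identified if they give the same path law $\bar{\mathcal Q}\mu$. We set $\|\mu-\nu\|_{\rm TV}=\sup_S|\mu(S)-\nu(S)|$.

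**Definition 2.1.** Equation (1.1) is *strong Feller at time $t$* if there is a jointly continuous function $\ell$ with $\ell(x,x,\omega)=0$ such that
$$\|\bar{\mathcal Q}^t(x,\omega;\cdot)-\bar{\mathcal Q}^t(y,\omega;\cdot)\|_{\rm TV}\le\ell(x,y,\omega)\qquad\text{for all }x,y,\omega .$$

### 2.2 Notation and Young calculus

We write $f_{s,t}=f_t-f_s$ and $w^0_t=t$, and denote the Hölder seminorm on $I$ by $\|f\|_{\gamma,I}$. Constants $C$ may change from line to line, but never depend on the initial point or on the driving path. Young's inequality [You36] reads
$$\Big|\int_s^tf\,dg-f_s\,g_{s,t}\Big|\le C\|f\|_{\gamma,[s,t]}\|g\|_{\gamma,[s,t]}|t-s|^{2\gamma}. \tag{2.1}$$

We recall the standard facts about Young equations [NR02, NS09, CL18]. The solution $X=\phi(x,w)$ exists globally. It is a smooth function of $(x,w)\in\mathbb R^n\times C^\gamma([0,T])$ with values in $C^\gamma([0,T])$, by the implicit function theorem applied to the integral equation. The Jacobian $J=D_xX$ is invertible, and
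$$dJ=dL\,J,\qquad dJ^{-1}=-J^{-1}dL,\qquad L_t=\sum_{i=0}^d\int_0^tDV_i(X_s)\,dw^i_s. \tag{2.2}$$
The derivative with respect to $w$ in the direction $h$ is
$$D_hX_t=J_t\sum_{i=1}^d\int_0^tJ_s^{-1}V_i(X_s)\,dh^i_s. \tag{2.3}$$
For $\xi\in\mathbb R^n$ and a smooth vector field $U$, put $Z_U(s)=\langle\xi,J_s^{-1}U(X_s)\rangle$. The chain rule gives
$$dZ_U=a\,ds+\langle b,dw\rangle,\qquad a=Z_{[V_0,U]},\quad b=(Z_{[V_i,U]})_{1\le i\le d}. \tag{2.4}$$

### 2.3 Smooth shifts

Let $\mathcal H_t$ be the space of smooth paths $h:\mathbb R_+\to\mathbb R^d$ with $h_0=0$ and $\dot h\in C_c^\infty((0,t))$. Then
$$\sigma_t(w+h)=\sigma_tw\qquad\text{for }h\in\mathcal H_t. \tag{2.5}$$

**Lemma 2.2.** *There is a linear map $h\mapsto h^\sharp$ from $\mathcal H_t$ to $L^2(\mathbb R_+,\mathbb R^d)$ such that*
$$h_u=\alpha_H\int_0^u(u-s)^{H-1/2}h^\sharp_s\,ds,\qquad \|h^\sharp\|_{L^2}\le C_t\|\ddot h\|_\infty .$$

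*Proof.* Set $h^\sharp_s=c\int_0^s(s-r)^{1/2-H}\ddot h_r\,dr$. The integral $\int_r^u(u-s)^{H-1/2}(s-r)^{1/2-H}ds$ is a constant multiple of $u-r$, and $\int_0^u(u-r)\ddot h_r\,dr=h_u$. This gives the identity for a suitable $c$. Since $\ddot h$ is supported in $(0,t)$ and has integral zero, $|h^\sharp_s|\le C_t\|\ddot h\|_\infty(1+s)^{-1/2-H}$. ∎

By the Cameron–Martin theorem, $\tilde B+h$ and $\tilde B$ therefore have equivalent laws. Moreover, $\hat h=\int_0^\infty\langle h^\sharp,dW\rangle$ satisfies $\mathbb E[\hat h\tilde B_u]=h_u$. Hence, if $h_1^\sharp,\dots,h_l^\sharp$ are orthonormal, then
$$\tilde B=Y+\sum_{j=1}^l\hat h_j\,h_j, \tag{2.6}$$
where the $\hat h_j$ are independent standard Gaussians, independent of $Y$.

## 3 Non-degeneracy of the solution map

In this section $w=m+\tilde B$, where $m\in\widetilde{\mathcal W}$ is an arbitrary deterministic path. Put $\kappa=(1+H)/2$. For $k\ge1$, $s\ge0$ and $r\in(0,1]$, let $\Omega_k(s,r)$ be the event that, for some unit vector $v\in\mathbb R^d$,
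$$|\langle v,w_{s,s+jr}\rangle|\le r^\kappa\quad\text{and}\quad|w_{s,s+jr}|\le1/r\qquad\text{for }j=1,\dots,k .$$

**Lemma 3.1.** *One has $\mathbb P(\Omega_k(s,r))\le C_kr^{k(1-H)/2-2d}$, uniformly in $m$ and $s$. In particular, almost surely there is no rational $s\ge0$ and no $v\ne0$ with $\langle v,w_{s,s+r}\rangle=O(r)$ as $r\downarrow0$.*

*Proof.* Take an $r^2$-net of the unit sphere with at most $Cr^{-2d}$ points. On $\Omega_k(s,r)$, some $v$ in the net satisfies $|\langle v,w_{s,s+jr}\rangle|\le2r^\kappa$ for all $j\le k$. Given $W$ up to time $s+(j-1)r$, the variable $\langle v,w_{s,s+jr}\rangle$ is Gaussian with standard deviation $cr^H$. Whatever its mean, it lies in $[-2r^\kappa,2r^\kappa]$ with conditional probability at most $Cr^{\kappa-H}$. Multiplying over $j$ and summing over the net gives the bound.

Now fix $k$ so that the exponent is positive. If $\langle v,w_{s,s+r}\rangle=O(r)$ for some $v\neq0$, then $\Omega_k(s,r)$ occurs for all small $r$, because $\kappa<1$. For each $s$ this has probability zero by Fatou's lemma. ∎

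**Proposition 3.2.** *Let $t>0$ and let Hörmander's condition hold at $x$. Then, almost surely, $h\mapsto D_h\phi_t(x,w)$ maps $\mathcal H_t$ onto $\mathbb R^n$.*

*Proof.* Fix a path $w$ with the almost sure property of Lemma 3.1, and suppose that the map is not onto. By (2.3) there is $\xi\ne0$ such that $\sum_i\int_0^tZ_{V_i}\dot h^i\,ds=0$ for all $h\in\mathcal H_t$. Thus $Z_U$ vanishes on $[0,t]$ for all $U\in\mathcal V_1$.

Suppose that some $Z_U$ vanishes on $[0,t]$, and let $a,b$ be as in (2.4). Since $2\gamma>1$, inequality (2.1) gives
$$0=Z_U(s+r)-Z_U(s)=\langle b_s,w_{s,s+r}\rangle+O(r)\qquad\text{for }s<t .$$
So $b_s=0$ at rational times, and $b\equiv0$ by continuity. Then (2.4) gives $a\equiv0$.

By induction, $Z_U$ vanishes for every $U\in\bigcup_j\mathcal V_j$. At time $0$ this says that $\langle\xi,U(x)\rangle=0$ for all such $U$, contrary to Hörmander's condition. ∎

## 4 Strong Feller property

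From now on, Hörmander's condition holds at every point. Fix $t>0$. For $p=(x,m)\in\mathbb R^n\times\widetilde{\mathcal W}$, let
$$\nu(p)=\text{the law of }\big(\phi_t(x,m+\tilde B),\ \sigma_t\tilde B\big).$$

**Proposition 4.1.** *The map $p\mapsto\nu(p)$ is continuous in total variation.*

### 4.1 Change of variables

We first prove the corresponding fact in finite dimensions (compare [Dav95, ABP99]).

**Lemma 4.2.** *Let $E$ be a Banach space, $p_0\in E$, and $f:E\times\mathbb R^n\to\mathbb R^n$ a $C^1$ map. Let $\rho\in L^1(\mathbb R^n)$ vanish outside $O=\{z:\det D_zf(p_0,z)\ne0\}$. Then the image of $\rho(z)\,dz$ under $f(p,\cdot)$ is continuous in total variation at $p=p_0$.*

*Proof.* Taking images does not increase total variation, so the $\rho$ for which the claim holds form a closed subspace of $L^1(O)$.

By the inverse function theorem, every point of $O$ has an open neighbourhood $O'$ with the following property: for some neighbourhood $E'$ of $p_0$, the map $(p,z)\mapsto(p,f(p,z))$ is a diffeomorphism from $E'\times O'$ onto an open set. By a partition of unity, it suffices to treat a continuous $\rho\ge0$ with compact support in such an $O'$.

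The image measure then has a density $g_p$, given by
$$g_p(f(p,z))=\rho(z)/|\det D_zf(p,z)|\qquad(z\in O')$$
and zero elsewhere. As $p\to p_0$, we have $g_p\to g_{p_0}$ pointwise on $f(p_0,O')$. All the $g_p$ have the same integral, so the total variation distance equals $\int(g_{p_0}-g_p)_+$. This tends to $0$ by dominated convergence. ∎

*Proof of Proposition 4.1.* Fix $p_0=(x_0,m_0)$. For $h_1,\dots,h_n\in\mathcal H_t$ with $h_1^\sharp,\dots,h_n^\sharp$ orthonormal, consider the open set
$$\big\{y\in\widetilde{\mathcal W}:\ D_{h_1}\phi_t(x_0,m_0+y),\dots,D_{h_n}\phi_t(x_0,m_0+y)\text{ are linearly independent}\big\}.$$
By Proposition 3.2, $\tilde B$ lies almost surely in the union of these sets. By separability, countably many of them have the same union. We can therefore split the union into countably many disjoint Borel sets $S$, each contained in one of these open sets.

Let $\nu_S(p)$ be the contribution of the event $\{\tilde B\in S\}$ to $\nu(p)$. Its mass does not depend on $p$, and these masses sum to one. So it suffices to show that each $\nu_S$ is continuous at $p_0$.

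Fix $S$ and the corresponding $h_1,\dots,h_n$. Decompose $\tilde B$ as in (2.6) and condition on $Y$. By (2.5), the second component $\sigma_t\tilde B=\sigma_tY$ is now a constant, independent of $p$. The first component has as its (sub-probability) law the image $\nu_Y(p)$ of
$$\mathbf 1_S\Big(Y+\sum_jz_jh_j\Big)\frac{e^{-|z|^2/2}}{(2\pi)^{n/2}}\,dz\qquad\text{under}\qquad z\mapsto\phi_t\Big(x,\,m+Y+\sum_jz_jh_j\Big).$$
By the choice of $S$, Lemma 4.2 applies for every value of $Y$. Dominated convergence gives
$$\|\nu_S(p)-\nu_S(p_0)\|_{\rm TV}\le\mathbb E\,\|\nu_Y(p)-\nu_Y(p_0)\|_{\rm TV}\longrightarrow0\qquad\text{as }p\to p_0 .\qquad∎$$

### 4.2 Proof of the main result, Theorem 1.1

**Strong Feller property.** By (F1), $\bar{\mathcal Q}^t(x,\omega;\cdot)$ is, up to a shift of time, the image of $\nu(x,\mathcal G\omega)$ under the map $(z,y)\mapsto\phi(z,\sigma_t\mathcal G\omega+y)$. This map does not depend on $x$. Hence
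$$\ell(x,x',\omega)=\|\nu(x,\mathcal G\omega)-\nu(x',\mathcal G\omega)\|_{\rm TV}$$
satisfies the inequality of Definition 2.1. It vanishes for $x=x'$, and it is jointly continuous by Proposition 4.1.

**Uniqueness.** Let $x_*\in\bigcap_xA_{t,x}$. Suppose that there are two invariant measures with different path laws. By ergodic decomposition, there are two ergodic ones, $\mu_1$ and $\mu_2$, with $\bar{\mathcal Q}\mu_1\ne\bar{\mathcal Q}\mu_2$.

Choose a bounded continuous function on path space that distinguishes these laws. Let $S$ be the set of paths along which its time averages converge to its mean under $\bar{\mathcal Q}\mu_1$. A path belongs to $S$ if and only if its shift by $t$ does. Put $u(x,\omega)=\bar{\mathcal Q}(x,\omega;S)$. Then
$$|u(x,\omega)-u(x',\omega)|\le\ell(x,x',\omega).$$
By Birkhoff's theorem, $u=1$ $\mu_1$-almost everywhere and $u=0$ $\mu_2$-almost everywhere. Both measures have second marginal $\mathbb P_H$. So there are an $\omega$ satisfying (F2) and points $x_1,x_2$ with $u(x_1,\omega)=1$ and $u(x_2,\omega)=0$.

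Let $w$ have law $\mathcal P(\omega,\cdot)$ and let $h_1,h_2\in\mathcal H_t$. The laws of $w$ and $w+h_i$ are equivalent, and $u(x_i,\omega)\in\{0,1\}$. Together with (2.5) and (F2), this gives
$$u(x_i,\omega)=\mathbb P\big(\phi(x_i,w+h_i)\in S\big)=\mathbb E\,u\big(\phi_t(x_i,w+h_i),\theta_t(\omega,w)\big).$$
The last integrand is therefore almost surely $1$ for $i=1$ and $0$ for $i=2$. Thus
$$\ell\big(\phi_t(x_1,w+h_1),\ \phi_t(x_2,w+h_2),\ \theta_t(\omega,w)\big)\ge1 \tag{4.1}$$
almost surely. By continuity, (4.1) holds for every $w$ in the support of $\mathcal P(\omega,\cdot)$ and all $h_1,h_2\in\mathcal H_t$.

Fix one such $w$. On $[0,t]$ it is a $C^\gamma$-limit of smooth paths. Every smooth path starting at $0$ is in turn a $C^\gamma$-limit of elements of $\mathcal H_t$, since $\|h\|_{\gamma,[0,t]}\le\|\dot h\|_{L^{1/(1-\gamma)}}$. So $w+h_i$ can approximate any smooth control, and $\phi_t(x_i,w+h_i)$ can be brought arbitrarily close to $x_*$. Then (4.1) yields $\ell(x_*,x_*,\theta_t(\omega,w))\ge1$, a contradiction.

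**Existence.** Start $\mathcal Q_t$ from $\delta_0\otimes\mathbb P_H$, so that the noise is an fBm. Its increments are stationary and its Hölder norm on $[0,1]$ has all moments. Under (1.2), Lemma A.1 gives $\mathbb E|X_{j+1}|\le e^{-M_2/4}\,\mathbb E|X_j|+C$ for integer $j$, and then $\sup_t\mathbb E|X_t|<\infty$. The second marginal is $\mathbb P_H$ at all times, so the laws on $\mathbb R^n\times\mathcal W$ are tight. Since $\mathcal Q_t$ is Feller, the Krylov–Bogoliubov theorem provides an invariant measure. ∎

## 5 The gradient estimate

Hairer and Pillai also state a quantitative form of the strong Feller property. It is the case $m=\mathcal G\omega$ of the following theorem. In this section $w=m+\tilde B$ and $\|\cdot\|=\|\cdot\|_{\gamma,[0,1]}$.

**Theorem 5.1.** *There are a continuous function $K$ and a constant $M$ with the following property. For every $T>1$ and every Fréchet differentiable $\psi:C([1,T],\mathbb R^n)\to[-1,1]$ with bounded derivative,*
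$$\big|\nabla_x\,\mathbb E\,\psi\big(\phi(x,w)|_{[1,T]}\big)\big|\le K(x)\exp\big(M\|m\|^{1/\gamma}\big).$$

We integrate by parts in one dimension along each member of a fixed family of shifts. Choose $\chi\in C_c^\infty((0,1))$ with $\chi\ge0$ and $\int\chi=1$. To each dyadic interval $I=[s_I,s_I+|I|]\subset[0,1]$ and each $1\le i\le d$, associate the $h\in\mathcal H_1$ with
$$\dot h^i_s=|I|^3\chi\big((s-s_I)/|I|\big)$$
and all other components zero. Call this family $\mathcal E$. By Lemma 2.2, $\|h\|+\|h^\sharp\|_{L^2}\le C|I|^2$, which is summable over $\mathcal E$. Put
$$\mathcal Ah=\sum_{i=1}^d\int_0^1J_s^{-1}V_i(X_s)\,dh^i_s,\qquad\Gamma=\sum_{h\in\mathcal E}(\mathcal Ah)(\mathcal Ah)^{\mathsf T},$$
and let $\lambda$ be the smallest eigenvalue of $\Gamma$. Let $R=C_0(1+|x|+\|w\|^{1/\gamma})$ be as in Lemma A.2 with $T=1$.

**Lemma 5.2.** *For every $\rho>0$ there are $K,q$ such that $\mathbb E\lambda^{-4}\le K(1+\|m\|)^q$ whenever $|x|\le\rho$.*

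*Proof.* We quantify Proposition 3.2, following the idea of the deterministic Norris lemma of [HP13]. By compactness, there is $N$ such that $\mathcal V_1\cup\dots\cup\mathcal V_N$ spans $\mathbb R^n$ at every $|x|\le\rho$. Put $\beta=(1-\kappa)(2\gamma-1)/2$ and $\tau=1/R$. Let $k$ be an integer, chosen at the end. Constants $K$ depend only on $\rho$ and $k$.

Let $|\xi|=1$. By Lemma A.2, each $Z_U$ with $U\in\mathcal V_j$, $j\le N$, has supremum and Hölder norms at most $KR$ on $[0,\tau]$. Also $\|w\|\le R$. For $j<N$, (2.1) and (2.4) therefore give
$$\big|Z_U(u)-Z_U(s)-a_s(u-s)-\langle b_s,w_{s,u}\rangle\big|\le KR^2|u-s|^{2\gamma},\qquad s,u\in[0,\tau]. \tag{5.1}$$
Call $r\in(0,1]$ *good* if $K_0R^3\le r^{-\beta}$ and none of the events $\Omega_k(s,r)$, $s\in r\mathbb Z\cap[0,1]$, occurs. Here $K_0\ge2k$ is a large constant depending on $\rho$ and $k$.

*Step 1: if $r$ is good and $|Z_U|\le r$ on $[0,\tau]$, then $|a|,|b|\le r^\beta$ on $[0,\tau]$.*

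Put $\varepsilon=r^{1-\kappa}$. Then $r\le\varepsilon^2$, and goodness gives $k\varepsilon\le\tau/2$ and $\|w\|\le1/r$. Let $s\in r\mathbb Z$ with $0\le s\le\tau-kr$. By (5.1), $|\langle b_s,w_{s,s+jr}\rangle|\le KR^2r$ for $j\le k$. Since $\Omega_k(s,r)$ does not occur, $|b_s|\le KR^2\varepsilon$. Every point of $[0,\tau]$ is within $(k+1)r$ of such an $s$, and $r^\gamma\le\varepsilon$. So $|b|\le KR^2\varepsilon$ on all of $[0,\tau]$.

Next, (5.1) with $|u-s|=\varepsilon$ gives
$$|a_s|\,\varepsilon\le2r+KR^3\varepsilon^{1+\gamma}+KR^2\varepsilon^{2\gamma}\le KR^3\varepsilon^{2\gamma}.$$
Hence $|a|,|b|\le KR^3\varepsilon^{2\gamma-1}=KR^3r^{2\beta}$. This is at most $r^\beta$ if $K_0\ge K$.

*Step 2: if $r_j=r^{\beta^j}$ is good for all $0\le j<N$, then $\lambda\ge cr^{34}$.*

Suppose that $|Z_{V_i}|\le r$ on $[0,\tau]$ for all $i\ge1$. Iterating Step 1 and evaluating at time $0$ gives $|\langle\xi,U(x)\rangle|\le r_{N-1}\le1/K_0$ for all $U\in\mathcal V_1\cup\dots\cup\mathcal V_N$. For large $K_0$ this contradicts the choice of $N$.

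So some $|Z_{V_i}|$ exceeds $r$ somewhere in $[0,\tau]$. The Hölder norm of $Z_{V_i}$ there is at most $KR\le1/r$. Hence $|Z_{V_i}|\ge r/2$ on an interval of length $r^4/4$, which contains a dyadic interval $I$ with $|I|\ge r^4/16$. The corresponding $h\in\mathcal E$ satisfies $|\langle\xi,\mathcal Ah\rangle|\ge|I|^4r/2$. As $\xi$ was an arbitrary unit vector, the claim follows.

*Step 3.* Fix $p$ with $p\beta^{N-1}>4\cdot34$. By Lemma 3.1 with $k$ large, and Markov's inequality for $R$, a given $r$ fails to be good with probability at most $K(1+\|m\|)^qr^p$, for some $q$. By Step 2,
$$\mathbb P(\lambda<cr^{34})\le K(1+\|m\|)^qr^{p\beta^{N-1}}\qquad\text{for all }r\in(0,1].$$
Integrating this tail bound proves the lemma. ∎

*Proof of Theorem 5.1.* For $g\in\mathcal H_1$, differentiating (2.2) gives
$$D_gL=\sum_{i=0}^d\int_0^\cdot D^2V_i(X)\,D_gX\,dw^i+\sum_{i=1}^d\int_0^\cdot DV_i(X)\,dg^i,$$
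$$D_g(J^{-1})=-\Big(\int_0^\cdot J^{-1}\,d(D_gL)\,J\Big)J^{-1}.$$
Products and Young integrals are bounded bilinear operations on $C^\gamma$. So these formulas, (2.3) and Lemma A.2 yield
$$|\mathcal Ah|\le e^{CR}\|h\|,\qquad|D_g\mathcal Ah|\le e^{CR}\|g\|\,\|h\|,\qquad|D_g\Gamma|\le e^{CR}\|g\| .$$
Fix a unit vector $\xi$ and $\varepsilon>0$. For $h\in\mathcal E$, put $c_h=\langle\mathcal Ah,(\Gamma+\varepsilon)^{-1}\xi\rangle$. Uniformly in $\varepsilon$,
$$|c_h|+|D_hc_h|\le e^{CR}(1+\lambda^{-2})\|h\|. \tag{5.2}$$

Write $\Psi=\psi(\phi(x,w)|_{[1,T]})$. By (2.3), $D_hX_s=J_s\mathcal Ah$ for all $s\ge1$. Hence $D_h\Psi=\langle\nabla_x\Psi,\mathcal Ah\rangle$, and
$$\sum_{h\in\mathcal E}c_hD_h\Psi=\big\langle\nabla_x\Psi,\Gamma(\Gamma+\varepsilon)^{-1}\xi\big\rangle .$$
Since $1/\gamma<2$, Fernique's theorem and Lemma A.2 on $[0,T]$ show that $\nabla_x\Psi$ is dominated, locally uniformly in $x$, by a variable with all moments. For fixed $\varepsilon$, the same is true of $c_h/\|h\|$ and $D_hc_h/\|h\|$, uniformly in $h$. We may therefore take expectations term by term. We may also integrate by parts in the single Gaussian variable $\hat h$, using (2.6) for a multiple of $h$. This gives
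$$\mathbb E\big\langle\nabla_x\Psi,\Gamma(\Gamma+\varepsilon)^{-1}\xi\big\rangle=\sum_{h\in\mathcal E}\mathbb E\big[\Psi\,(c_h\hat h-D_hc_h)\big].$$
As $\varepsilon\to0$, the left side tends to $\langle\nabla_x\mathbb E\Psi,\xi\rangle$, because $\lambda>0$ almost surely. By (5.2) and Hölder's inequality, the right side is at most
$$C\,\|e^{CR}\|_{L^4}\,\|1+\lambda^{-2}\|_{L^2}$$
in absolute value, whatever $T$ and $\psi$ are.

By Fernique's theorem, the first norm is at most $C\exp(C|x|+C\|m\|^{1/\gamma})$. By Lemma 5.2, the second is at most $K_\rho\exp(\|m\|^{1/\gamma})$ for $|x|\le\rho$. This proves the estimate with a locally bounded function $K$, which we replace by a continuous majorant. ∎

## Appendix A Pathwise estimates

The following bounds are variants of known ones [HN07, HO07, HP11], and we include their proofs. Fix $T\ge1$ and write $\|w\|=\|w\|_{\gamma,[0,T]}$.

**Lemma A.1.** *One has $\sup_{[0,T]}|X|\le C_T(1+|x|+\|w\|^{1/\gamma})$. If (1.2) holds and $T=1$, then also*
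$$|X_1|\le e^{-M_2/4}|x|+C(1+\|w\|^{1/\gamma}).$$

*Proof.* On an interval $I=[s,s+\Delta]$, write $[f]=\Delta^\gamma\|f\|_{\gamma,I}$. Then $|f-f_s|\le[f]$ on $I$, and (2.1) gives
$$\Big[\int f\,dg\Big]\le C(|f_s|+[f])\,[g]. \tag{A.1}$$
Therefore $[X]\le C\Delta(1+|X_s|+[X])+C(1+[X])[w]$. If $\Delta+[w]\le\eta$ for a small constant $\eta$, this implies
$$[X]\le C\big(\Delta(1+|X_s|)+[w]\big). \tag{A.2}$$
The condition on $\Delta$ holds for $\Delta=1/N$ with $N=\lceil C_\eta(1+\|w\|^{1/\gamma})\rceil$. By (A.2), $\sup_I|X|\le(1+C\Delta)|X_s|+C$. Iterating this gives the first bound.

Under (1.2), and for small $\eta$, expanding the square shows that $|y+\Delta V_0(y)|\le(1-M_2\Delta/2)|y|+C$ for all $y$. Moreover,
$$|X_{s+\Delta}-X_s-\Delta V_0(X_s)|\le C\Delta[X]+C(1+[X])[w]\le C\eta(1+\Delta|X_s|).$$
Decreasing $\eta$ if necessary, we obtain $|X_{s+\Delta}|\le(1-M_2\Delta/4)|X_s|+C$. Iterating $N$ times gives the second bound. ∎

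**Lemma A.2.** *There is $C_0\ge1$, depending on $T$, such that the following holds with $R=C_0(1+|x|+\|w\|^{1/\gamma})$.*

1. *On $[0,1/R]$ one has $|X-x|\le1$ and $|J^{-1}|\le2$, and the Hölder seminorms of $X$ and $J^{-1}$ are at most $R^\gamma$.*
2. *On $[0,T]$, the supremum and Hölder norms of $X$, $J$ and $J^{-1}$ are at most $e^{C_TR}$.*

*Proof.* Consider an interval of length $\Delta\le1/R$. Lemma A.1 gives $\Delta(1+|X_s|)+[w]\le C_TC_0^{-\gamma}$. For large $C_0$, (A.2) then yields $[X]\le1$, and (A.1) yields $[L]\le C\,C_0^{-\gamma}$.

By (2.2) and (A.1), $[J]\le C(|J_s|+[J])[L]$. So $[J]\le|J_s|$ for large $C_0$, and likewise $[J^{-1}]\le|J_s^{-1}|$. Taking $s=0$ and $\Delta=1/R$ proves the first claim.

For the second, divide $[0,T]$ into $\lceil TR\rceil$ equal intervals. The norms $|J|$ and $|J^{-1}|$ at most double on each, and Hölder seminorms are subadditive over adjacent intervals. ∎

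## References

[ABP99] D. E. Aleksandrova, V. I. Bogachev, A. Yu. Pilipenko. On the convergence of induced measures in variation. *Sb. Math.* 190 (1999), 1229–1245.

[AKSS07] A. Agrachev, S. Kuksin, A. Sarychev, A. Shirikyan. On finite-dimensional projections of distributions for solutions of randomly forced 2D Navier–Stokes equations. *Ann. Inst. H. Poincaré Probab. Statist.* 43 (2007). arXiv:math/0603295.

[BH07] F. Baudoin, M. Hairer. A version of Hörmander's theorem for the fractional Brownian motion. *Probab. Theory Related Fields* 139 (2007), 373–395.

[CF10] T. Cass, P. Friz. Densities for rough differential equations under Hörmander's condition. *Ann. of Math.* 171 (2010), 2115–2141.

[CL18] L. Coutin, A. Lejay. Sensitivity of rough differential equations: an approach through the Omega lemma. *J. Differential Equations* 264 (2018). arXiv:1712.04705.

[Dav95] Yu. A. Davydov. On convergence in variation of one-dimensional image measures. *J. Math. Sci.* 75 (1995), 1903–1909.

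[DEK61] A. Dvoretzky, P. Erdős, S. Kakutani. Nonincrease everywhere of the Brownian motion process. *Proc. 4th Berkeley Symp.*, vol. II (1961), 103–116.

[DPSZ16] Z. Dong, X. Peng, Y. Song, X. Zhang. Strong Feller properties for degenerate SDEs with jumps. *Ann. Inst. H. Poincaré Probab. Statist.* 52 (2016). arXiv:1312.7380.

[FS13] P. Friz, A. Shekhar. Doob–Meyer for rough paths. *Bull. Inst. Math. Acad. Sin.* 8 (2013). arXiv:1205.2505.

[Hai05] M. Hairer. Ergodicity of stochastic differential equations driven by fractional Brownian motion. *Ann. Probab.* 33 (2005), 703–758.

[HM18] M. Hairer, J. Mattingly. The strong Feller property for singular stochastic PDEs. *Ann. Inst. H. Poincaré Probab. Statist.* 54 (2018). arXiv:1610.03415.

[HN07] Y. Hu, D. Nualart. Differential equations driven by Hölder continuous functions of order greater than 1/2. In *Stochastic Analysis and Applications*, Abel Symp. 2 (2007), 399–413.

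[HO07] M. Hairer, A. Ohashi. Ergodic theory for SDEs with extrinsic memory. *Ann. Probab.* 35 (2007), 1950–1977.

[HP11] M. Hairer, N. S. Pillai. Ergodicity of hypoelliptic SDEs driven by fractional Brownian motion. *Ann. Inst. H. Poincaré Probab. Statist.* 47 (2011), 601–628.

[HP13] M. Hairer, N. S. Pillai. Regularity of laws and ergodicity of hypoelliptic SDEs driven by rough paths. *Ann. Probab.* 41 (2013), 2544–2598.

[NR02] D. Nualart, A. Răşcanu. Differential equations driven by fractional Brownian motion. *Collect. Math.* 53 (2002), 55–81.

[NS09] D. Nualart, B. Saussereau. Malliavin calculus for stochastic differential equations driven by a fractional Brownian motion. *Stochastic Process. Appl.* 119 (2009), 391–409.

[You36] L. C. Young. An inequality of the Hölder type, connected with Stieltjes integration. *Acta Math.* 67 (1936), 251–282.
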